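\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Inf}{[\mathbb{N}]^{\omega}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\textrm{-}\mathsf{CA}_0}
\newcommand{\PTR}{\Pi^1_1\textrm{-}\mathsf{TR}_0}
\newcommand{\three}{\mathbf{3}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}

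\begin{document}

\title{Iterated truth and the strength of the Borel definition of better quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Simpson, better quasi-orders can be defined by means of either continuous or Borel arrays. We determine the axiomatic strength of this theorem: over $\ATR$ it is equivalent to $\Pi^1_1$-transfinite recursion. Its restriction to $\Delta^0_2$ arrays, which underlies Montalb\'an's proof of Fra\"iss\'e's conjecture, is equivalent to $\Pi^1_1$-comprehension. The single instance stating that the shift graph has no Borel $3$-colouring is equivalent to an $\omega$-model reflection principle for iterated hyperjumps, and so is unprovable in $\PCA$.

The proofs of the lower bounds resemble the approach of Beklemishev and Pakhomov to iterated truth. We split a hierarchy of truth predicates for $\Sigma^1_1$-sentences into weak axioms, which have Borel definable solutions, and a reflection principle, which is obtained from bqo theory. As an application, the van Engelen--Miller--Steel theorem on Wadge reducibility implies $\Pi^1_1$-transfinite recursion.
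\end{abstract}

\section{Introduction}

This paper belongs to the study of the axioms needed in the theory of better quasi-orders (bqos), as surveyed in \cite{Mar20}. That theory has two standard starting points. Write $SX$ for the result of removing the least element from an infinite set $X\subseteq\N$. A map $f$ from infinite sets to a quasi-order $Q$ is a \emph{bad array} if $f(X)\not\leq_Q f(SX)$ for all $X$. The original definition of Nash-Williams \cite{NW} amounts to saying that $Q$ is a bqo if it has no continuous bad array. Simpson \cite{Sim85} showed that the notion does not change if one admits all Borel arrays. We refer to this fact as \emph{Simpson's theorem}.

The usual proof makes a Borel array continuous by passing to a subset of $\N$. It depends on the Galvin--Prikry theorem \cite{GP}, which Tanaka \cite{Tan} showed to be equivalent to the system $\PTR$ of $\Pi^1_1$-transfinite recursion. It does not follow that Simpson's theorem is strong, for the theorem only asks for \emph{some} continuous bad array, which may be unrelated to the given one. The question of its strength gained importance with Montalb\'an's proof of Fra\"iss\'e's conjecture in $\PCA$ \cite{Mon}. There, the only step that goes beyond $\ATR$ is the passage from continuous to $\Delta^0_2$ arrays. Freund \cite{Fr23} derived $\ATR$ from the absence of $\Delta^0_2$ bad arrays in the three-element antichain $\three$, and upper bounds for this instance were obtained in \cite{Fr24,FKM}. As far as we know, the literature contains no lower bound beyond $\ATR$, even for the full Borel statement.

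Our aim is to settle this question. We prove the following over $\ATR$.
\begin{itemize}
\item Simpson's theorem is equivalent to $\PTR$ (Theorem \ref{main}).
\item Its restriction to $\Delta^0_2$ arrays is equivalent to $\PCA$ (Theorem \ref{main2}).
\item Its restriction to $\three$ is equivalent to the existence of $\omega$-models with hyperjumps iterated along any given well-order (Theorem \ref{main3}).
\end{itemize}
The last statement is familiar in descriptive combinatorics: it says that the shift graph has no Borel $3$-colouring \cite{KST}. It turns out to be unprovable in $\PCA$.

The method has a parallel in the work of Beklemishev and Pakhomov \cite{BP} on predicative theories. They replace iterated comprehension by iterated truth predicates and divide the resulting theory in two. The axioms for truth are so weak that, once a bound on logical complexity is fixed, a definable predicate satisfies them. All the strength then comes from reflection principles. We make a similar division one level higher, for truth of $\Sigma^1_1$-sentences. The bound is now an infinite set $X$ that limits the size of witnesses. For each $X$ there is a transfinitely iterated truth predicate that is correct up to this bound, and it is a Borel function of $X$. What it lacks is a reflection principle saying that sentences refuted by bounded search are false. We show that Simpson's theorem supplies this principle. The conservation theorems proved in \cite{BP} are not needed.

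Several ingredients have a history. Bounding $\Sigma^1_1$-witnesses by the elements of an infinite set goes back to Solovay \cite{Sol} and is used in the reversals for Ramsey theorems \cite{Tan,Sim09}. The partial order that we attach to a graph is due to Pouzet \cite{Pou}; Marcone \cite{Mar95} and Pequignot \cite{Peq} used it for complexity results. A reversal of a similar kind to ours, for the minimal bad array lemma, was proved by Freund, Pakhomov and Sold\`a \cite{FPS}. Models with finitely iterated hyperjumps were related to weakened Ramsey theorems by Suzuki and Yokoyama \cite{SY}. Our main technical steps are Theorems \ref{bounded} and \ref{approx}. Together they allow us to extract hyperjumps from a continuous array over which we have no control.

After the preliminaries, Section \ref{s-bounded} shows that an array with a continuous bound can be made continuous, assuming only the instance for $\three$. Section \ref{s-graphs} uses this to extend Simpson's theorem from quasi-orders to graphs. In Section \ref{s-truth} we introduce iterated truth predicates and the graph of their finite approximations. Section \ref{s-upper} gives the upper bounds, and Section \ref{s-analysis} contains the main theorems and their applications.

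\section{Preliminaries: arrays and their complexity}

Unless stated otherwise, we argue in $\ATR$. Our reference for second order arithmetic is \cite{Sim09}, from which we use the following facts.
\begin{itemize}
\item $\ATR$ proves $\Sigma^1_1$-choice (and hence $\Delta^1_1$-comprehension), the open Ramsey theorem, and Souslin's theorem that $\Delta^1_1$ classes have Borel codes (Sections V.8, V.9 and V.3).
\item $\PCA$ proves that every set lies in a coded $\beta$-model and that such models satisfy $\ATR$ (Section VII.2).
\item A coded $\omega$-model closed under joins, Turing reducibility and the hyperjump is a $\beta$-model of $\PCA$ (Section VII.1).
\end{itemize}

The class of infinite subsets of $H$ is denoted $[H]^\omega$. Finite and infinite sets are identified with their increasing enumerations. Thus $X(i)$ is the $i$-th element of $X$, and $X\res k=\{X(i):i<k\}$. We write $\sqsubseteq$ for the initial segment relation on sets and on sequences. The shift $S$ also applies to nonempty finite sets.

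A \emph{functional} is a map $F\colon\N\times\Inf\to\N$ whose graph is given by a formula, possibly with set parameters. The number argument may be absent. We call $F$ \emph{continuous}, $\Delta^0_2$ or \emph{Borel} if the formula is $\Sigma^0_1$, $\Sigma^0_2$ or $\Sigma^1_1$, respectively. These notions agree with the usual codings:
\begin{itemize}
\item A continuous $f$ is given by a function on a set $B$ of nonempty finite sets such that each $X$ has exactly one initial segment $s\in B$, and $f(X)=f(s)$.
\item A $\Delta^0_2$ functional has the form $f(X)=\lim_k f(X\res k)$, for a function on finite sets that is eventually constant along each $X$ \cite[Lemma 3.1]{Mon}.
\item The graph of a Borel functional has a Borel code, by Souslin's theorem.
\end{itemize}
Throughout, $\Gamma$ stands for either the class of $\Delta^0_2$ functionals or the class of Borel functionals.

\begin{lemma}\label{closure}
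\begin{enumerate}
\item Suppose $F$ is computed by an algorithm with a set parameter that halts on all $(j,X)$, reads $X$, and queries a functional in $\Gamma$ at infinite sets computed from $X$. Then $F\in\Gamma$.
\item If $F$ is continuous and $\lim_iF(i,X)$ exists for all $X$, then the limit is $\Delta^0_2$.
\item If $Z_X$ is obtained from $X$ by a fixed arithmetical recursion along a fixed well-order, then any functional defined arithmetically from $X$ and $Z_X$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the graph of $F$ asserts the existence of a finite computation in which all queries are answered correctly. The classes $\Sigma^0_2$ and $\Sigma^1_1$ are closed under the quantifiers and substitutions involved. Claim (ii) is immediate. In (iii) we quantify existentially over the hierarchy $Z_X$, which exists and is unique.
\end{proof}

\begin{definition}
A \emph{graph} $G$ is a binary relation $\to$ on a subset of $\N$. A \emph{$G$-array} is a functional $f$ with $f(X)\to f(SX)$ for all $X\in\Inf$. For a countable quasi-order $Q$, an array for the relation $\not\leq_Q$ is called \emph{bad}. We say that $Q$ is a \emph{bqo} if it has no continuous bad array, and a \emph{$\Gamma$-bqo} if it has no bad array in $\Gamma$.
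\end{definition}

This notion of bqo agrees with the one in terms of barriers already in $\mathsf{WKL}_0$ \cite{CMS}. An array on $[H]^\omega$ yields one on $\Inf$ via the enumeration of $H$. By the clopen Ramsey theorem, $\three$ is a bqo, and if $Q$ is a bqo then so is its disjoint union $Q\oplus\two$ with a two-element antichain.

\section{Continuity of bounded arrays}\label{s-bounded}

\begin{theorem}\label{bounded}
Suppose $\three$ is a $\Gamma$-bqo. Let $g\in\Gamma$, let $f$ be continuous, and assume that $g(X)\leq f(X)$ in $\N$ for all $X$. Then there are an infinite $H$ and a continuous $v$ on $[H]^\omega$ that agrees with $g$ on all cofinite subsets of $H$. If $g$ is a $G$-array, then so is $v$.
\end{theorem}

We first prove two lemmas, both under the assumption that $\three$ is a $\Gamma$-bqo. The first is the standard way of colouring the graph of a function with three colours, cf.\ \cite{KST}.

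\begin{lemma}\label{homog}
For every $\{0,1\}$-valued $A\in\Gamma$ there is an $X$ such that $A(S^nX)$ does not depend on $n$.
\end{lemma}

\begin{proof}
Otherwise, for every $X$ the sequence $A(S^nX)$ changes infinitely often. Let $d(X)$ be the least $d$ with $A(S^dX)=1$ and $A(S^{d+1}X)=0$. Put $c(X)=2$ if $d(X)=0$, and $c(X)=d(X)\bmod 2$ otherwise. Then $c\in\Gamma$ by Lemma \ref{closure}. If $d(X)=0$ then $d(SX)>0$, and if $d(X)>0$ then $d(SX)=d(X)-1$. Hence $c$ is a bad array in $\three$.
\end{proof}

The second lemma treats infinitely many colourings at once. We record the first place where two bit strings differ together with the bit found there, as in the colour reduction of Cole and Vishkin \cite{CV}.

\begin{lemma}\label{stab}
For every $\{0,1\}$-valued $V\in\Gamma$ there is an $X$ such that, for each $j$, the value $V(j,S^nX)$ is the same for all $n\geq 2j+2$.
\end{lemma}

\begin{proof}
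Let $k(X)$ be the least number $2j+\varepsilon<X(0)$, with $\varepsilon\in\{0,1\}$, such that
\[V(j,X)=\varepsilon\neq V(j,SX).\]
If there is none, put $k(X)=X(0)$. Apply Lemma \ref{homog} to the truth value of $k(X)<k(SX)$. We obtain an $X$ for which the sequence $k(S^nX)$ is either non-increasing or strictly increasing.

In the first case the sequence eventually has a constant value $2j+\varepsilon$, which is below $X(n)$ for large $n$. The definition of $k(S^nX)$ then gives $V(j,S^{n+1}X)\neq\varepsilon$, while that of $k(S^{n+1}X)$ gives $V(j,S^{n+1}X)=\varepsilon$. So the second case holds, and $k(S^nX)\geq n$ for all $n$.

Now let $n\geq 2j+2$. If $V(j,S^nX)\neq V(j,S^{n+1}X)$, then from $2j+1<n\leq X(n)$ we get $k(S^nX)\leq 2j+1<n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $f$ be given by a function on $B$. Let $b(m)$ be the largest value $f(s)$ with $s\in B$ and $s\subseteq[0,m]$, or $0$ if there is no such $s$. Choose $N(m)$ so that
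\[N(m)\geq 2\la\sigma,q\ra+2\quad\text{for all $\sigma\subseteq[0,m]$ and $q\leq b(m)$,}\]
where $\la\sigma,q\ra$ is the code of the pair. For an infinite $X$ define
\[n_0=0,\qquad n_{i+1}=n_i+N(X(n_i)),\qquad X^*=\{X(n_i):i\in\N\}.\]
Notice that $(S^{n_i}X)^*=S^i(X^*)$. Let $V(\la\sigma,q\ra,X)$ be the truth value of $g(\sigma\cup X^*)=q$. Then $V\in\Gamma$. Take $X$ as in Lemma \ref{stab} and put $H=X^*$.

Consider a finite $\sigma\subseteq H$ that has an initial segment in $B$, and let $\max\sigma=H(i)$. For $k>i$ we have $n_k\geq N(H(i))$. Hence, for each $q\leq b(H(i))$, the truth value of $g(\sigma\cup S^kH)=q$ is the same for all $k>i$. Moreover,
\[g(\sigma\cup S^kH)\leq f(\sigma\cup S^kH)\leq b(H(i)).\]
Therefore $g(\sigma\cup S^kH)$ does not depend on $k>i$. Call this value $v(\sigma)$. For all $k>i$,
\[v(\sigma\cup\{H(k)\})=g(\sigma\cup\{H(k)\}\cup S^{k+1}H)=g(\sigma\cup S^kH)=v(\sigma).\]
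By induction, $v(\sigma)=v(s)$ whenever $s\in B$ and $s\sqsubseteq\sigma\subseteq H$.

For $U\in[H]^\omega$ put $v(U)=v(s)$, where $s\in B$ and $s\sqsubseteq U$. This functional is continuous. A cofinite $U\subseteq H$ has the form $\sigma\cup S^kH$ with $\sigma$ and $k$ as above, so $v(U)=g(U)$.

Finally, let $g$ be a $G$-array and $U\in[H]^\omega$. Some finite $\sigma\sqsubseteq U$ determines both $v(U)$ and $v(SU)$. Choose a cofinite $U'\subseteq H$ with $\sigma\sqsubseteq U'$. Then $v(U)=g(U')\to g(SU')=v(SU)$.
\end{proof}

\begin{remark}
If $f$ is constant, we can let $B$ consist of the singletons. The argument then also applies to $\sigma=\varnothing$ and $k>0$, so $g$ is constant on the cofinite subsets of $SH$. Freund \cite{Fr24} showed that his cofinite $\Delta^0_2$-Ramsey theorem for two colours implies $\ATR$ and that $\three$ is a $\Delta^0_2$-bqo. He noted that it was unclear how to obtain the version for more colours. We see that this version does follow.
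\end{remark}

\section{Reduction of graphs to quasi-orders}\label{s-graphs}

The graphs that arise from truth definitions are not complements of quasi-orders. Pouzet's construction \cite{Pou} removes this obstacle. We need to verify it without assuming the comprehension axioms that we are trying to derive, and this is the purpose of Theorem \ref{bounded}.

\begin{theorem}\label{graphs}
Suppose every bqo is a $\Gamma$-bqo. Then every graph that has an array in $\Gamma$ has a continuous array.
\end{theorem}

\begin{proof}
Let $G$ have an array in $\Gamma$. We may assume that $G$ has no loops, since a loop gives a constant array. For vertices $m,n$ define, by recursion on $n$,
\[m\preceq n\iff m=n,\ \text{ or }\ m<n\text{ and there is no $k\preceq m$ with $k\to n$.}\]
We check by induction on $n$ that $l\preceq m\preceq n$ implies $l\preceq n$. We can assume $l<m<n$. Every $k\preceq l$ satisfies $k\preceq m$ by the induction hypothesis, and hence not $k\to n$. Thus $\preceq$ is a partial order.

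Clearly, $m\to n$ implies $m\not\preceq n$. So $\preceq$ is not a $\Gamma$-bqo, and by our assumption it has a continuous bad array $f$. Put $f_0=f$ and
\[f_{i+1}(X)=\min\{k: k\preceq f_i(X)\text{ and }k\not\preceq f_i(SX)\},\]
where the minimum is taken in $\N$. If $f_i$ is bad, then $f_{i+1}$ is defined. It is again bad, because $f_{i+1}(X)\not\preceq f_i(SX)$ and $f_{i+1}(SX)\preceq f_i(SX)$. (Formally, we fix $X$ and use induction on $i$ for all shifts of $X$ simultaneously.)

The functional $f_i(X)$ is continuous and non-increasing in $i$. Therefore $g(X)=\lim_if_i(X)$ is $\Delta^0_2$ and bounded by $f$. Taking $i$ large, we see that $g(X)$ is the least $k\preceq g(X)$ with $k\not\preceq g(SX)$. We claim that
\begin{equation}\label{alt}
g(X)>g(SX)\quad\text{or}\quad g(X)\to g(SX).
\end{equation}
Indeed, $g(X)\neq g(SX)$. If $g(X)<g(SX)$, then by the definition of $\preceq$ there is a $k\preceq g(X)$ with $k\to g(SX)$. Then $k\not\preceq g(SX)$, and minimality gives $k=g(X)$.

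Thus $g$ is an array for the graph obtained from $G$ by adding all edges $(m,n)$ with $m>n$. Since $\three$ is a bqo, it is a $\Gamma$-bqo by assumption. Theorem \ref{bounded} now gives a continuous $v$ satisfying \eqref{alt}. By the clopen Ramsey theorem, there is an $H$ such that $v(X)>v(SX)$ holds for all $X\in[H]^\omega$ or for none. In the first case $v(S^nH)$ would be a descending sequence in $\N$. Hence $v$ is a $G$-array on $[H]^\omega$.
\end{proof}

\section{Iterated $\Sigma^1_1$-truth and reflection}\label{s-truth}

\subsection{Truth definitions and their weak axioms}

Let $R_e$ be a standard enumeration of the primitive recursive binary relations. For a set $A$ with characteristic function $\chi_A$, put
\[T_e^A=\{t\in\N^{<\omega}:\forall k\leq|t|\ R_e(t\res k,\chi_A\res k)\}.\]
By the Kleene normal form theorem, provably in $\ACA$, every $\Sigma^1_1$-statement about $A$ is uniformly equivalent to the existence of a path through one of these trees.

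Fix a well-order $\alpha$ and a set $Y$. We always assume that $Y$ computes $\alpha$. A \emph{sentence of level $\beta<\alpha$} is the code of a triple $\phi=\la\beta,e,t\ra$ with $t\in\N^{<\omega}$. We write $\phi\cat n$ for $\la\beta,e,t\cat n\ra$. For a set $Z$, let $Z_{<\beta}$ consist of the sentences in $Z$ of level below $\beta$. Define
\[T(\phi,Z)=\{u\in T_e^{Y\oplus Z_{<\beta}}: u\sqsubseteq t\text{ or }t\sqsubseteq u\}.\]
A path through this tree is called a \emph{witness for $\phi$ over $Z$}. Notice that whether $u\in T(\phi,Z)$ depends on $Z$ only through $Z_{<\beta}\cap[0,|u|)$.

\begin{definition}
A set $Z$ of sentences is a \emph{truth definition along $\alpha$ over $Y$} if it satisfies the Tarski biconditionals
\[\phi\in Z\iff\text{$\phi$ has a witness over $Z$.}\]
\end{definition}

In other words, the part of $Z$ of level $\beta$ is the hyperjump of $Y\oplus Z_{<\beta}$. So $\PTR$ is axiomatized over $\ACA$ by the existence of truth definitions for all $\alpha$ and $Y$, and $\PCA$ by the case $\alpha=1$.

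Half of the biconditional follows from an arithmetical condition:
\begin{itemize}
\item[W:] if $\phi=\la\beta,e,t\ra\in Z$, then $t\in T(\phi,Z)$ and $\phi\cat n\in Z$ for some $n$.
\end{itemize}
Indeed, by iterating W we compute a witness for each $\phi\in Z$ from the part of $Z$ of the same level. On its own W has no strength, since the empty set satisfies it.

For the other half we use a notion of finite refutation. A finite set $s$ \emph{refutes $\phi$ over $Z$} if there is no $u\in T(\phi,Z)$ of length $|s|$ with $u(i)\leq s(i)$ for all $i<|s|$. This depends only on $Z\cap[0,|s|)$. It is preserved when $s$ is end-extended and when the entries of $s$ are decreased. An infinite $X$ \emph{refutes} $\phi$ if some $X\res k$ does. By K\"onig's lemma, this means that $\phi$ has no witness bounded pointwise by $X$.

For each $X\in\Inf$, arithmetical recursion along $\alpha$ yields a unique set $Z_X$ of sentences such that
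\begin{equation}\label{local}
\phi\in Z_X\iff\exists n\ (\text{$S^nX$ does not refute $\phi$ over $Z_X$}).
\end{equation}
We call $Z_X$ the \emph{local truth definition} with bound $X$. It plays the role of the definable interpretations of the truth predicate in \cite{BP}.

\begin{lemma}\label{zx}
\begin{enumerate}
\item $\phi\in Z_X$ iff $\phi$ has a witness over $Z_X$ bounded by some $S^nX$.
\item $Z_X$ satisfies \textup{W}, and $X$ refutes over $Z_X$ every sentence outside $Z_X$.
\item $Z_{SX}=Z_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) restates \eqref{local}. Claim (ii) follows, because a witness for $\phi$ is a witness for some $\phi\cat n$. A witness bounded by $X$ is also bounded by $SX$. So $Z_X$ satisfies the recursion defining $Z_{SX}$, which gives (iii).
\end{proof}

Thus $Z_X$ is a truth definition precisely when the following reflection principle holds: a sentence refuted by all shifts of $X$ has no witness. For a particular $X$ this may well fail. However, a sentence refuted by \emph{all} sufficiently fast growing bounds certainly has no witness. So we obtain reflection if we can make the local truth definition independent of $X$. We now show that continuity forces this.

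\subsection{The graph of finite approximations}

For a finite sequence $w$ with values in $\N\cup\{\infty\}$ put $Z_w=\{j<|w|:w(j)<\infty\}$. An \emph{approximation} is a pair $(s,w)$, where $s$ is a nonempty finite set and $|w|=|s|>s(0)$, with the following properties.
\begin{itemize}
\item[A1:] Every $\phi\in Z_w$ is a sentence $\la\beta,e,t\ra$. If $|t|\leq|s|$, then $t\in T(\phi,Z_w)$. If $\phi\cat w(\phi)<|s|$, then $\phi\cat w(\phi)\in Z_w$.
\item[A2:] The set $s$ refutes over $Z_w$ every sentence $\phi<s(0)$ outside $Z_w$.
\end{itemize}
Let $G$ be the graph on approximations in which $(s,w)\to(s',w')$ iff
\begin{itemize}
\item[E1:] $s(0)<s'(0)$, and $s(i+1)=s'(i)$ whenever both sides are defined;
\item[E2:] $w'(j)\leq w(j)$ for all $j<s(0)$.
\end{itemize}
Let $G^+$ be the subgraph in which E2 is strengthened to $w\sqsubseteq w'$.

\begin{theorem}\label{approx}
\begin{enumerate}
\item $G^+$ has a Borel array.
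\item If $\alpha=1$, then $G$ has a $\Delta^0_2$ array.
\item Suppose that $G^+$ has a continuous array, or that $\alpha=1$ and $G$ has a continuous array. Then there is a truth definition along $\alpha$ over $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\phi\in Z_X$ let $\zeta_X(\phi)$ be the least $n$ with $\phi\cat n\in Z_X$, and put $\zeta_X(j)=\infty$ for $j\notin Z_X$. Let $k(X)$ be the least $k>X(0)$ such that $X\res k$ refutes over $Z_X$ all sentences $\phi<X(0)$ with $\zeta_X(\phi)=\infty$. By Lemma \ref{zx}(ii) this number exists and
\begin{equation}\label{array}
f(X)=(X\res k(X),\ \zeta_X\res k(X))
\end{equation}
is an approximation. The functional $f$ is Borel by Lemma \ref{closure}(iii).

Condition E1 for $f(X)$ and $f(SX)$ is clear. By Lemma \ref{zx}(iii) we have $\zeta_{SX}=\zeta_X$. Any sentence refuted by $(SX)\res k$ is refuted by $X\res k$, so $k(X)\leq k(SX)$. Hence $f$ is a $G^+$-array.

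\medskip
(ii) For $\alpha=1$ the trees $T(\phi,Z)$ do not depend on $Z$. This time put $\zeta_X(\phi)=\infty$ if $\phi$ is not a sentence or $X$ refutes $\phi$. Otherwise $\phi$ has a witness bounded by $X$, and we let $\zeta_X(\phi)$ be the least $n$ such that $X$ does not refute $\phi\cat n$. Define $k(X)$ and $f(X)$ from $\zeta_X$ as in \eqref{array}. Again $f(X)$ is an approximation and E1 holds. Condition E2 holds because $X$ refutes every sentence that $SX$ refutes. Finally, $f(X)$ is computed from the answers to finitely many $\Sigma^0_1$-questions about $X$, so $f$ is $\Delta^0_2$.

\medskip
(iii) Let $v(X)=(s_X,w_X)$ be the given continuous array. In both cases it is a $G$-array. We have no direct information about the relation of $s_X$ to $X$. However, $X$ is obtained from $[0,X(0))\cup X$ by $X(0)$ shifts, so E1 gives
\begin{equation}\label{first}
s_X(0)\geq X(0).
\end{equation}

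\begin{lemma}\label{limit}
There is a function $\zeta\colon\N\to\N\cup\{\infty\}$ such that, for each $j$, we have $w_X(j)=\zeta(j)$ whenever $X(0)$ is sufficiently large.
\end{lemma}

\begin{proof}
If $X(0)>j$, then $w_X(j)$ is defined and $w_{SX}(j)\leq w_X(j)$, by \eqref{first} and E2. Let $\zeta(j)$ be the least value of $w_X(j)$ for $X(0)>j$. Since $v$ is continuous, this definition is arithmetical. Choose a nonempty finite $\sigma$ with $\sigma(0)>j$ such that $w_U(j)=\zeta(j)$ whenever $\sigma\sqsubseteq U$. If $X(0)>\max\sigma$, then $X$ is an iterated shift of $\sigma\cup X$. Hence $\zeta(j)\leq w_X(j)\leq w_{\sigma\cup X}(j)=\zeta(j)$.
\end{proof}

Put $Z=\{j:\zeta(j)<\infty\}$. Every finite initial segment of $\zeta$ is an initial segment of some $w_X$. By A1, it follows that $Z$ is a set of sentences satisfying W. It remains to prove reflection.

\begin{lemma}\label{refl}
A sentence $\phi\notin Z$ has no witness over $Z$.
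\end{lemma}

\begin{proof}
By Lemma \ref{limit}, \eqref{first} and A2, there is an $m$ such that $s_X$ refutes $\phi$ over $Z_{w_X}$ whenever $X(0)\geq m$. Here we can replace $Z_{w_X}$ by $Z$. For $\alpha=1$ this is trivial. For a $G^+$-array we have $w_X\sqsubseteq w_{S^nX}$ for all $n$, so $w_X\sqsubseteq\zeta$ and $Z_{w_X}=Z\cap[0,|s_X|)$.

Suppose $p$ is a witness for $\phi$ over $Z$. Choose an $X$ that bounds $p$ and has $X(0)\geq m$. Write $s_n$ for $s_{S^nX}$, and let $k_n\leq|s_n|$ be the least $k$ such that $s_n\res k$ refutes $\phi$ over $Z$.

We claim that $k_n\leq k_{n+1}$. Otherwise $k_{n+1}<|s_n|$, and E1 gives $s_n(i)<s_n(i+1)=s_{n+1}(i)$ for all $i<k_{n+1}$. Then $s_n\res k_{n+1}$ refutes $\phi$, contrary to the choice of $k_n$.

Thus every $s_n$ has at least $k_0$ elements. For $i<k_0$, E1 and \eqref{first} now yield
\[s_0(i)=s_1(i-1)=\dots=s_i(0)\geq X(i)\geq p(i).\]
Since $p\res k_0\in T(\phi,Z)$, the set $s_0\res k_0$ does not refute $\phi$, a contradiction.
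\end{proof}

So $Z$ satisfies the Tarski biconditionals, and Theorem \ref{approx} is proved.
\end{proof}

\section{Continuity of Borel arrays}\label{s-upper}

For the upper bounds we need the theorem of Mathias \cite{Mat} that a Borel map is continuous on some $[H]^\omega$. The proof is the familiar one, carried out in $\beta$-models as in \cite[Section VI.6]{Sim09}; see also \cite{Tan} and, for the $\Delta^0_2$ case, \cite{Mon}. We include it because we need to know which truth definition it uses.

A \emph{code} for a Borel $f\colon\Inf\to\N$ is a well-founded tree $C$ whose nodes $u$ denote classes $B_u\subseteq\Inf$, together with a list of nodes denoting the classes $f^{-1}(k)$. A leaf denotes a \emph{basic} class, that is, $\varnothing$ or $\{X:\tau\sqsubseteq X\}$ for a finite $\tau$. Any other node denotes the complement of the union of the classes at its children. Such a code is obtained from a Borel code for the graph of $f$ by taking sections.

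\begin{theorem}\label{upper}
The following are provable in $\PCA$.
\begin{enumerate}
\item Every $\Delta^0_2$ functional $f\colon\Inf\to\N$ is continuous on some $[H]^\omega$.
\item Let $f$ have a code $C$, let $\alpha$ be the Kleene--Brouwer order of $C$, and let $Y$ compute the code. If there is a truth definition along $\omega\cdot\alpha$ over $Y$, then $f$ is continuous on some $[H]^\omega$.
\end{enumerate}
\end{theorem}

A \emph{decision} for a sequence of classes $(B_i)$ is a triple $(H,\varepsilon,n)$, consisting of an infinite set and two functions, with the following property. For all $i$ and all finite $\sigma$, the number $n(i,\sigma)$ exceeds the elements of $\sigma$, and
\[\sigma\cup U\in B_i\iff\varepsilon(i,\sigma)=1,\qquad\text{for all $U\in[H]^\omega$ with $U(0)\geq n(i,\sigma)$.}\]
Basic classes have an obvious decision on any $H$. Decisions pass to complements. They also pass to infinite sets almost contained in $H$, after increasing $n$.

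\begin{lemma}\label{thin}
From a decision $(H,\varepsilon,n)$ for $(B_i)$ one can compute an infinite $H'\subseteq H$ such that, for all $i$, all finite $\sigma$ and all $U\in[H']^\omega$ lying above $\sigma$,
\[\sigma\cup U\in B_i\iff\varepsilon(i,\sigma\cup U\res(i+1))=1.\]
In particular, if $B_i=f^{-1}(i)$, then $f$ is continuous on $[H']^\omega$.
\end{lemma}

\begin{proof}
Choose $H'(k+1)\geq n(i,\tau)$ for all $i\leq k$ and $\tau\subseteq[0,H'(k)]$. If $U(i)=H'(k)$, then $k\geq i$, and hence $U(i+1)\geq n(i,\sigma\cup U\res(i+1))$.
\end{proof}

\begin{lemma}\label{union}
Suppose a coded $\beta$-model $\fM$ contains a decision $(H,\varepsilon,n)$ for a double sequence $(B_{k,i})$. Then the sequence of unions $\bigcup_iB_{k,i}$ has a decision on a subset of $H$, defined arithmetically and uniformly from these data and the code of $\fM$.
\end{lemma}

\begin{proof}
Take $H'\in\fM$ as in Lemma \ref{thin}. For each pair $(k,\sigma)$, the class of $U\in[H']^\omega$ above $\sigma$ with $\sigma\cup U\in\bigcup_iB_{k,i}$ is open and has a code in $\fM$. Enumerate these classes as $O_0,O_1,\dots$. The open Ramsey theorem holds in $\fM$. Taking least indices, we get sets $H'\supseteq H_0\supseteq H_1\supseteq\cdots$ in $\fM$ such that $\fM$ satisfies $[H_r]^\omega\subseteq O_r$ or $[H_r]^\omega\cap O_r=\varnothing$. These statements are $\Pi^1_1$, so they are true. The diagonal set $\{H_r(r):r\in\N\}$ carries the required decision.
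\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
(i) The classes $f^{-1}(k)$ are uniformly $\Sigma^0_2$, that is, they are unions of complements of unions of basic classes. Apply Lemma \ref{union} twice, and then Lemma \ref{thin}.

(ii) Let $Z$ be the truth definition. For $u\in\alpha$ let $\fM_u$ consist of the sets recursive in $Y\oplus Z_{<\omega u+m}$ for some $m$. It is closed under hyperjump, so it is a $\beta$-model. We code these models in a uniform way. The sequence of codes $(\fM_{u'})_{u'<u}$ is then arithmetical in $Y\oplus Z_{<\omega u}$ and belongs to $\fM_u$.

By arithmetical recursion along $\alpha$ we define a decision for each $B_u$, on a set $H_u$ almost contained in every earlier $H_{u'}$. At stage $u$ form a diagonal intersection $H$ of the earlier sets, with $H=\N$ at the first stage. If $u$ is a leaf, take the obvious decision on $H$. Otherwise the earlier decisions combine into a decision on $H$ for the children of $u$. We apply Lemma \ref{union} to it in $\fM_u$ and pass to the complement.

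To see that the lemma is applicable, notice that the recursion below $u$ has only $Y$ and $(\fM_{u'})_{u'<u}$ as parameters. Since $\fM_u$ satisfies $\ATR$ and hierarchies are unique, its result belongs to $\fM_u$. Correctness of all the decisions now follows by transfinite induction for a $\Pi^1_1$-formula, which is available in $\PCA$. A final diagonal intersection gives a decision for the sequence $(f^{-1}(k))$, and Lemma \ref{thin} applies.
\end{proof}

\section{Analysis of bqo theory}\label{s-analysis}

\subsection{The strength of Simpson's theorem}

We can now prove the two main results.

\begin{theorem}\label{main}
The following are equivalent over $\ATR$:
\begin{enumerate}
\item $\Pi^1_1$-transfinite recursion;
\item every bqo is a Borel-bqo;
\item every graph with a Borel array has a continuous array.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The following are equivalent over $\ATR$:
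\begin{enumerate}
\item $\Pi^1_1$-comprehension;
\item every bqo is a $\Delta^0_2$-bqo;
\item every graph with a $\Delta^0_2$ array has a continuous array.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
In both theorems (i) implies (iii) by Theorem \ref{upper}. Statement (ii) is a special case of (iii), and it implies (iii) by Theorem \ref{graphs}.

Assume (iii). In the Borel case, parts (i) and (iii) of Theorem \ref{approx} give a truth definition along every well-order and over every set. In the $\Delta^0_2$ case, parts (ii) and (iii) give one for $\alpha=1$ over every set.
\end{proof}

\subsection{A case study: colourings of the shift graph}

The quasi-orders used above are infinite, and this is essential. For $\three$ we obtain reflection only with respect to witnesses recursive in the local truth definition and its parameter. The connection between colourings of the shift graph and domination that appears in the proof goes back to Di Prisco and Todor\v{c}evi\'c; see \cite{TV}.

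\begin{theorem}\label{main3}
The following are equivalent over $\ATR$:
\begin{enumerate}
\item $\three$ is a Borel-bqo, that is, the shift graph has no Borel $3$-colouring;
\item for every well-order $\alpha$ and every $Y$ computing $\alpha$ there is a coded $\omega$-model of $\PCA$ that contains $Y$ and satisfies ``there is a truth definition along $\alpha$ over $Y$''.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and form the local truth definitions $Z_X$ along $\alpha+\omega$ over $Y$. Let $d_X(j)$ be the maximum of $0$ and the outputs on input $j$ of those among the first $j$ machines that halt on this input with oracle $Y\oplus Z_X$. Then $d_X$ eventually dominates every function recursive in $Y\oplus Z_X$, and $d_{SX}=d_X$.

Let $V(j,X)$ be the truth value of $d_X(j)\leq X(0)$. This functional is Borel. Take $X$ as in Lemma \ref{stab}. Since $V(j,S^nX)=1$ for large $n$, we obtain
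\[d_X(j)\leq X(2j+2)\quad\text{for all $j$.}\]
Write $Z=Z_X$. If $p$ is recursive in $Y\oplus Z$, then so is $j\mapsto\max\{p(2j+2),p(2j+3)\}$. Hence $p(i)\leq X(i)$ for all large $i$, and $p$ is bounded by some $S^nX$.

Let $\fN$ consist of the sets recursive in $Y\oplus Z_{<\alpha+m}$ for some $m$. For every sentence $\phi$ of level below $\alpha+\omega$ we have
\begin{equation}\label{inN}
\phi\in Z\iff\text{$\phi$ has a witness over $Z$ in $\fN$.}
\end{equation}
The implication from left to right follows from W. The converse follows from Lemma \ref{zx}(i), as all functions in $\fN$ are bounded by shifts of $X$.

Let $A=Y\oplus Z_{<\alpha+m}$. For a machine with oracle $A$, consider the tree of all $t$ such that either $t$ is empty, or $t(0)\geq|t|$, or the machine halts within $t(0)$ steps. It has the form $T_e^A$, uniformly in the machine. It has a constant path if the machine halts, and no path otherwise. By \eqref{inN}, the Turing jump of $A$ is recursive in $Z_{<\alpha+m+1}$. Thus $\fN$ satisfies $\ACA$, and with it the normal form theorem. Now \eqref{inN} shows that $\fN$ satisfies $\Sigma^1_1$-comprehension and regards $Z_{<\alpha}$ as a truth definition. This proves (ii).

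Conversely, assume (ii) and let $f$ be a Borel bad array in $\three$. Take $C$, $\alpha$ and $Y$ as in Theorem \ref{upper}(ii), and let $\fN$ be a model as in (ii) for $\omega\cdot\alpha$ and $Y$. The tree $C$ is well-founded in $\fN$. Its evaluations at sets in $\fN$ are correct, by uniqueness of hierarchies. So $C$ codes a bad array in the sense of $\fN$. By Theorem \ref{upper}, $\fN$ satisfies ``$\three$ is not a bqo''. This is impossible in a model of $\ATR$.
\end{proof}

\begin{corollary}\label{kst}
The statement that the shift graph has no Borel $3$-colouring is not provable in $\PCA$. It does not imply $\PCA$ over $\ATR$.
\end{corollary}

\begin{proof}
By Theorem \ref{main3} the statement implies the consistency of $\PCA$, so the first claim follows from G\"odel's second incompleteness theorem. Condition (ii) of the theorem is a true $\Pi^1_2$-sentence and therefore holds in all $\beta$-models. These satisfy $\ATR$, but not all of them satisfy $\PCA$ \cite[Section VII.2]{Sim09}.
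\end{proof}

\subsection{Labelled trees and Wadge reducibility}

We finish with two preservation theorems whose statements do not mention discontinuous arrays. A \emph{homomorphism} of $Q$-labelled trees is a map $h$ such that $a\sqsubseteq b$ implies $h(a)\sqsubseteq h(b)$, and the label of each $a$ is $\leq_Q$ the label of $h(a)$. Trees are assumed nonempty.

\begin{corollary}
Over $\ATR$, $\Pi^1_1$-comprehension is equivalent to the following statement: if $Q$ is a bqo and $T_0,T_1,\dots$ are well-founded $Q$-labelled trees, then there is a homomorphism from $T_n$ to $T_m$ for some $n<m$.
\end{corollary}

\begin{proof}
The forward direction is the argument of \cite{Mon}. For nodes $a,b$ of the given trees, write $a\unlhd b$ if the subtree at $a$ has a homomorphism into the subtree at $b$. This relation exists in $\PCA$. Suppose $a\unlhd b$ fails although the label of $a$ is $\leq_Q$ that of $b$. Then, by $\Sigma^1_1$-choice, $a'\unlhd b$ fails for some child $a'$ of $a$.

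Given a counterexample to the statement, let $f_0(X)$ be the root of $T_{X(0)}$. If the label of $a=f_i(X)$ is $\leq_Q$ that of $b=f_i(SX)$, let $f_{i+1}(X)$ be the first such child $a'$. Otherwise let $f_{i+1}(X)=a$. Since $f_{i+1}(SX)\unlhd b$, every $f_i$ is bad for $\unlhd$. By well-foundedness $\lim_if_i(X)$ exists, and its label defines a $\Delta^0_2$ bad array in $Q$. This contradicts Theorem \ref{main2}.

For the converse, by Theorem \ref{main2} it suffices to refute the existence of a bad array $f(X)=\lim_kf(X\res k)$ in a bqo $Q$. Define $g$ on finite sets, with values in the bqo $Q\oplus\two$, by recursion on size. Put $g(\sigma)=f(\sigma)$ if $\sigma=\varnothing$ or $f(\sigma)\not\leq_Qf(S\sigma)$. Otherwise let $g(\sigma)$ be the first element of $\two$ different from $g(S\sigma)$. Then $g(\sigma)\not\leq g(S\sigma)$ for all nonempty $\sigma$. Since $f$ is bad, $g(X\res k)=f(X)$ for large $k$.

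Let $T_n$ be the tree of chains $\{n\}=\sigma_0\sqsubseteq\dots\sqsubseteq\sigma_k$ with $g(\sigma_i)\neq g(\sigma_{i+1})$ for $i<k$. Label such a chain by $g(\sigma_k)$. The tree is well-founded because $g$ is eventually constant along every infinite set. Suppose $h\colon T_n\to T_m$ is a homomorphism with $n<m$. Consider a chain $c\in T_n$ ending in $\sigma$ such that $h(c)$ ends in a set $\tau$ with $\sigma\sqsubseteq\{n\}\cup\tau$. The root is such a chain. We have $g(\sigma)\leq g(\tau)$ and $g(\{n\}\cup\tau)\not\leq g(\tau)$. So $c$ can be extended by $\{n\}\cup\tau$, and the extension has the same property since $h$ is monotone. Iterating, we get a path through $T_n$, a contradiction.
\end{proof}

Let $\mathsf{EMS}(Q)$ be the following statement: for any sequence of Borel functions $F_n\colon\N^\N\to Q$ there are $n<m$ and a continuous $\theta\colon\N^\N\to\N^\N$ with $F_n(p)\leq_QF_m(\theta(p))$ for all $p$. Van Engelen, Miller and Steel \cite{EMS} used Borel determinacy to prove this, and more, for all bqos $Q$.

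\begin{corollary}\label{ems}
Over $\ATR$, the statement that $\mathsf{EMS}(Q)$ holds for all bqos $Q$ implies $\PTR$. The instance $\mathsf{EMS}(\three)$ is not provable in $\PCA$.
\end{corollary}

\begin{proof}
We show that $\mathsf{EMS}(Q)$ implies that $Q$ is a Borel-bqo, provided $Q$ has incomparable elements $q_0,q_1$. The first claim then follows from Theorem \ref{main} by passing to $Q\oplus\two$, and the second from Corollary \ref{kst}.

Let $f$ be a Borel bad array in $Q$. Extend it to finite sets by $f(\sigma)=q_{|\sigma|\bmod 2}$. Then $f(X)\not\leq_Qf(SX)$ for all nonempty $X\subseteq\N$. Put
\[D_n(p)=\{\max(n,p(0),\dots,p(i-1)):i\in\N\},\qquad F_n(p)=f(D_n(p)).\]
Notice that $\min D_n(p)=n$. Let $n<m$ and let $\theta$ be continuous. We can represent $\theta$ by a monotone map on finite sequences that fixes the empty sequence and adds at most one output entry for each input entry. Define $p$ recursively: $p(i)$ is the maximum of $m$ and the entries of $\theta(p\res i)$. Then $p$ is non-decreasing and its range is $D_m(\theta(p))$. Hence $S(D_n(p))=D_m(\theta(p))$, and $F_n(p)\not\leq_QF_m(\theta(p))$. So $\mathsf{EMS}(Q)$ fails.
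\end{proof}

\paragraph{Open question.} Corollary \ref{ems} gives only a lower bound. Does $\PTR$ prove $\mathsf{EMS}(Q)$ for all bqos $Q$?

\begin{thebibliography}{99}

\bibitem{BP} L.~D. Beklemishev and F.~N. Pakhomov. Reflection algebras and conservation results for theories of iterated truth. \emph{Annals of Pure and Applied Logic}, 173(5):103093, 2022.

\bibitem{CMS} P.~Cholak, A.~Marcone, and R.~Solomon. Reverse mathematics and the equivalence of definitions for well and better quasi-orders. \emph{The Journal of Symbolic Logic}, 69:683--712, 2004.

\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70:32--53, 1986.

\bibitem{EMS} F.~van Engelen, A.~W. Miller, and J.~Steel. Rigid Borel sets and better quasiorder theory. \emph{Contemporary Mathematics}, 65:199--222, 1987.

\bibitem{Fr23} A.~Freund. On the logical strength of the better quasi order with three elements. \emph{Transactions of the American Mathematical Society}, 376:6709--6727, 2023.

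\bibitem{Fr24} A.~Freund. Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part~I. arXiv:2406.13485, 2024.

\bibitem{FKM} A.~Freund, K.~W. Kowalik, and D.~Manca. Fra\"iss\'e's conjecture, partial impredicativity and well-ordering principles, part~II. arXiv:2609.12581, 2026.

\bibitem{FPS} A.~Freund, F.~Pakhomov, and G.~Sold\`a. The logical strength of minimal bad arrays. \emph{Proceedings of the American Mathematical Society}, 152, 2024.

\bibitem{GP} F.~Galvin and K.~Prikry. Borel sets and Ramsey's theorem. \emph{The Journal of Symbolic Logic}, 38:193--198, 1973.

\bibitem{KST} A.~S. Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c. Borel chromatic numbers. \emph{Advances in Mathematics}, 141:1--44, 1999.

\bibitem{Mar95} A.~Marcone. The set of better quasi orderings is $\Pi^1_2$-complete. \emph{Mathematical Logic Quarterly}, 41:373--383, 1995.

\bibitem{Mar20} A.~Marcone. The reverse mathematics of wqos and bqos. In \emph{Well-Quasi Orders in Computation, Logic, Language and Reasoning}. Springer, 2020. arXiv:1707.08365.

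\bibitem{Mat} A.~R.~D. Mathias. Happy families. \emph{Annals of Mathematical Logic}, 12:59--111, 1977.

\bibitem{Mon} A.~Montalb\'an. Fra\"iss\'e's conjecture in $\Pi^1_1$-comprehension. \emph{Journal of Mathematical Logic}, 17(2):1750006, 2017.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering infinite trees. \emph{Proceedings of the Cambridge Philosophical Society}, 61:697--720, 1965.

\bibitem{Peq} Y.~Pequignot. Finite versus infinite: an insufficient shift. \emph{Advances in Mathematics}, 320:244--249, 2017.

\bibitem{Pou} M.~Pouzet. Graphs and posets with no infinite independent sets. In \emph{Finite and Infinite Combinatorics in Sets and Logic}, pages 313--335. Kluwer, 1993.

\bibitem{Sim85} S.~G. Simpson. Bqo theory and Fra\"iss\'e's conjecture. In R.~Mansfield and G.~Weitkamp, \emph{Recursive Aspects of Descriptive Set Theory}, pages 124--138. Oxford University Press, 1985.

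\bibitem{Sim09} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{Sol} R.~M. Solovay. Hyperarithmetically encodable sets. \emph{Transactions of the American Mathematical Society}, 239:99--122, 1978.

\bibitem{SY} Y.~Suzuki and K.~Yokoyama. On the $\Pi^1_2$ consequences of $\PCA$. arXiv:2402.07136, 2024.

\bibitem{Tan} K.~Tanaka. The Galvin--Prikry theorem and set existence axioms. \emph{Annals of Pure and Applied Logic}, 42:81--104, 1989.

\bibitem{TV} S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky. A complexity problem for Borel graphs. \emph{Inventiones Mathematicae}, 226:225--249, 2021.

\end{thebibliography}

\end{document}
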